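\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[all]{xy}

\def\Ass{\mathcal{A}ss}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\id{\mathrm{id}}
\def\Aut{\mathrm{Aut}}
\newcommand{\oprod}{\prod\nolimits_i^{\prec}}

\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{prop}{Proposition:}[section]
\newtheorem{theo}[prop]{Theorem:}
\newtheorem{lem}[prop]{Lemma:}
\newtheorem{defi}[prop]{Definition:}
\newtheorem{rema}[prop]{Remark:}
\newtheorem{leer}[prop]{}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\textbf{Stacking Little Cubes: a Short Proof that $THH$ of an
$E_n$-Ring Spectrum is $E_{n-1}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
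\maketitle

\paragraph*{Abstract}
Brun, Fiedorowicz and Vogt proved that topological Hochschild homology takes
$E_n$-ring spectra to $E_{n-1}$-ring spectra by showing that $\Ass\otimes\cC_n$
is an $E_{n+1}$-operad. We give an elementary proof of both results. Its main
step is a formula for an equivariant homotopy inverse of the projection
$\cC_{n+1}(k)\to(\Ass\otimes\cC_n)(k)$.

\vspace{2ex}
By Deligne's conjecture, now a theorem (see for instance \cite{MS}), the
Hochschild cochains of an associative algebra form an $E_2$-algebra. Hochschild
homology moves in the opposite direction: its construction uses up one
multiplication, and one expects the remaining ones to survive. For ring spectra
this expectation was confirmed by Brun, Fiedorowicz and Vogt \cite{BFV}.

\medskip
\textbf{Theorem A:} Let $n\ge2$. Topological Hochschild homology takes
$E_n$-ring spectra to $E_{n-1}$-ring spectra.

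\medskip
The Hochschild construction requires a strictly associative product, so the
result is stated precisely as follows.

\medskip
\textbf{Theorem B:} Let $n\ge 2$. Every $E_n$-ring spectrum $R$ fits into a
diagram
$$Y\longleftarrow X\longrightarrow R$$
of $E_n$-ring spectra and $E_n$-ring maps in which both maps are homotopy
equivalences of spectra and $Y$ is an algebra over $\Ass\otimes\cC_{n-1}$. Thus
the $E_n$-structure of $Y$ contains a strictly associative and unital product,
and it induces a $\cC_{n-1}$-structure on $THH(Y)$.

\medskip
Here $\Ass$ is the operad of monoids, $\cC_n$ is the little $n$-cubes operad, and
$\otimes$ is the Boardman--Vogt tensor product. The difficulty lies in finding
the homotopy type of this tensor product.

\medskip
\textbf{Theorem C:} For $n\ge1$ there is a map of operads
$\pi:\cC_{n+1}\to\Ass\otimes\cC_n$ which is a $\Sigma_k$-equivariant homotopy
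equivalence in each arity $k$. In particular, $\Ass\otimes\cC_n$ is an
$E_{n+1}$-operad. It is also well-pointed.

\medskip
In \cite{BFV} the two operads are joined by a chain of four equivalences,
obtained from decompositions over a complete graphs operad and a comparison of
colimits with homotopy colimits. Basterra and Mandell \cite{BM} independently
obtained Theorem A, using partial algebras. Today Theorem A is usually deduced
from Lurie's additivity theorem \cite[5.1.2.2]{Lurie} and the fact that $THH$ is
symmetric monoidal \cite[IV.2]{NS}; the work then lies in the additivity theorem.
For the strict tensor product, additivity is known for two little cubes operads
(see \cite{Dunn}, \cite{BaMo}) and for two cofibrant operads \cite{FV}. Neither
statement covers $\Ass\otimes\cC_n$, because $\otimes$ is not homotopy invariant.

The work closest to ours is Budney's \cite[Def.~2.2, Prop.~2.6]{Bud}. He defines
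an operad of overlapping $n$-cubes, which agrees with Boardman and Vogt's
description of $\Ass\otimes\cC_n$ \cite[Thm.~5.5]{BV3}. He also defines $\pi$
and states that it is a homotopy equivalence, giving as the reason that its fibres
are convex. That observation needs a further argument, since $\pi$ is not a
fibration, is not proper, and does not admit local sections (Remark
\ref{nosection}).

Our contribution is an explicit homotopy inverse. We shrink the overlapping
cubes to half their size and stack them at heights given by a triangular system
of linear equations (\ref{heights}). Both homotopies are then made of straight
lines. We also verify the description of $\Ass\otimes\cC_n$ directly, so that
Section 4 proves Theorem C from the definitions. It uses no cell decompositions,
homotopy colimits or configuration spaces. Theorem B follows by the bar
construction, as in \cite{BFV}, except that a path space takes the place of the
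$W$-construction and its lifting theorem. The only results on spectra that we
quote are the properties of geometric realization listed in \ref{real}; a routine
cofibration check is carried out in the appendix.

Spaces are compactly generated, spectra are the $S$-modules of \cite{EKMM}, and
$I=[0,1]$.

\section{$\mathbf{E_n}$-operads}
Operads are symmetric and topological, with operations in all arities $k\ge0$.

\begin{defi}
A map of operads $\cB\to\cC$ is a \textit{$\Sigma$-equivalence} if each
$\cB(k)\to\cC(k)$ is a $\Sigma_k$-equivariant homotopy equivalence. An
\textit{$E_n$-operad} is an operad joined to $\cC_n$ by a finite zigzag of
$\Sigma$-equivalences. We call $\cB$ \textit{well-pointed} if
$\{\id\}\subset\cB(1)$ is a closed cofibration.
\end{defi}

\begin{defi}\label{tensor}
We write composites in an operad as terms in which each variable occurs once. Two
operad maps $\cA\to\cT\leftarrow\cB$ \textit{interchange} if
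\begin{multline*}
a\bigl(b(x_{11},\ldots,x_{1l}),\ldots,b(x_{k1},\ldots,x_{kl})\bigr)\\
=b\bigl(a(x_{11},\ldots,x_{k1}),\ldots,a(x_{1l},\ldots,x_{kl})\bigr)
\end{multline*}
holds in $\cT(kl)$ for all $a\in\cA(k)$, $b\in\cB(l)$ and $k,l\ge0$. The
\textit{tensor product} $\cA\otimes\cB$ is the universal operad receiving such a
pair of maps \cite{BV2}.
\end{defi}

The next lemma combines two standard devices, the homotopy pullback and May's
whiskering \cite[p.~167]{May}.

\begin{lem}\label{span}
For any two $E_n$-operads $\cB$ and $\cP$ there are $\Sigma$-equivalences
$\cB\leftarrow\cQ\to\cP$ with $\cQ$ well-pointed.
\end{lem}

\begin{proof}
Given $\Sigma$-equivalences $f:\cA\to\cD$ and $g:\cC\to\cD$, the triples
$(a,\gamma,c)$, where $\gamma$ is a path in $\cD(k)$ from $f(a)$ to $g(c)$, form
an operad under pointwise composition. Its projections to $\cA$ and $\cC$ are
$\Sigma$-equivalences, being homotopy pullbacks of equivariant homotopy
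equivalences. By induction on its length, a zigzag from $\cB$ to $\cP$ can
therefore be replaced by one of the form $\cB\leftarrow\cE\to\cP$.

Form $\cQ$ from $\cE$ by attaching $I$ to $\cE(1)$, identifying $1\in I$ with
$\id$, and let $r:\cQ\to\cE$ collapse $I$. Compose two points of $I$ by taking
their maximum, and form every other composite in $\cE\subset\cQ$ after applying
$r$. Then $\cQ$ is a well-pointed operad with identity $0\in I$, and $r$ is a
$\Sigma$-equivalence.
\end{proof}

\section{Algebraic structures on spectra}

\begin{leer}\label{monoid}
An algebra over an operad $\cB$ is an algebra over the monad
$$\mathbb{B}Z=\bigvee_{k\ge0}\cB(k)_+\wedge_{\Sigma_k}Z^{\wedge k}$$
on spectra. Equivalently, it is a spectrum with a map from $\cB$ to its
endomorphism operad. The diagonals of the spaces $\cB(k)$ let $\cB$ act on the
smash product of two $\cB$-algebras, so $\cB$-algebras form a symmetric monoidal
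category with unit $S$. In an endomorphism operad, the relation \ref{tensor} says
that each operation $a$ is a $\cB$-homomorphism. Hence an
$(\Ass\otimes\cB)$-algebra is the same as a monoid in the category of
$\cB$-algebras.
\end{leer}

\begin{leer}\label{real}
A simplicial spectrum $K_*$ is \textit{proper} if for each $q$ the map
$L_qK\to K_q$ from its degenerate part (latching object) has the homotopy
extension property. We use the following facts.
\begin{enumerate}
\item[(i)] Geometric realization commutes with colimits, with smash products with
based spaces, and with smash products of simplicial spectra, and it takes
simplicial homotopies to homotopies \cite[X.1]{EKMM}. In particular, it takes
simplicial $\cB$-algebras to $\cB$-algebras.
\item[(ii)] If a map of proper simplicial spectra is a homotopy equivalence in
each degree, its realization is a homotopy equivalence \cite[X.2.4]{EKMM}.
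\end{enumerate}
\end{leer}

These facts yield the usual change of operads, which goes back to \cite{May}.

\begin{prop}\label{change}
Let $\cQ\to\cP$ be a $\Sigma$-equivalence with $\cQ$ well-pointed. For each
$\cQ$-algebra $R$ there are a $\cP$-algebra $Y_R$, a $\cQ$-algebra $X_R$, and
$\cQ$-homomorphisms $Y_R\leftarrow X_R\to R$, all natural in $R$. Both maps are
homotopy equivalences of spectra.
\end{prop}

\begin{proof}
Let $Y_R$ and $X_R$ be the realizations of the two-sided bar constructions
$$B_q(\mathbb{P},\mathbb{Q},R)=\mathbb{P}\mathbb{Q}^qR,\qquad
B_q(\mathbb{Q},\mathbb{Q},R)=\mathbb{Q}\mathbb{Q}^qR .$$
The augmentation $B_*(\mathbb{Q},\mathbb{Q},R)\to R$ has an extra degeneracy, so
$X_R\to R$ is a homotopy equivalence. For every spectrum $Z$ the map
$\mathbb{Q}Z\to\mathbb{P}Z$ is a homotopy equivalence, since
$(-)_+\wedge_{\Sigma_k}Z^{\wedge k}$ carries equivariant homotopies to
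homotopies. Both bar constructions are proper (Lemma \ref{proper}), so
$X_R\to Y_R$ is a homotopy equivalence by \ref{real}(ii). The assertions about
algebra structures follow from \ref{real}(i).
\end{proof}

\section{$\mathbf{THH}$ of $\mathbf{E_n}$-ring spectra}

\begin{defi}
An \textit{$E_n$-ring spectrum} is an algebra over some $E_n$-operad. As in
\cite{BFV}, an \textit{$E_n$-ring map} from a $\cB$-algebra $R$ to a
$\cC$-algebra $M$ consists of an operad map $\alpha:\cB\to\cC$ and a
$\cB$-homomorphism $f:R\to\alpha^*M$.
\end{defi}

For a monoid $A$ in spectra and an $A$-bimodule $N$, let $THH(A;N)$ be the
realization of the Hochschild simplicial spectrum
$[q]\mapsto N\wedge A^{\wedge q}$, and let $THH(A)=THH(A;A)$. Assuming Theorem C,
we prove the version of Theorem B with coefficients \cite[Thm.~3.4]{BFV}.
Theorem B is the case of the identity map.

\begin{theo}\label{coeff}
Let $n\ge2$. Every $E_n$-ring map $f:R\to M$ extends to a commutative diagram of
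$E_n$-ring maps
$$
\xymatrix{
Y_R\ar[d]_{f_Y} & X_R\ar[l]\ar[r]\ar[d] & R\ar[d]^f\\
Y_M & X_M\ar[l]\ar[r] & M}
$$
whose rows consist of homotopy equivalences of spectra and in which $f_Y$ is a
homomorphism of $(\Ass\otimes\cC_{n-1})$-algebras. Moreover, $THH(Y_R;Y_M)$ is a
$\cC_{n-1}$-algebra, and the inclusion $Y_M\to THH(Y_R;Y_M)$ of the $0$-simplices
is a $\cC_{n-1}$-homomorphism.
\end{theo}

\begin{proof}
Let $\cB$ be the operad acting on $R$ and put $\cP=\Ass\otimes\cC_{n-1}$. Theorem
C and Lemma \ref{span} give $\Sigma$-equivalences $\cB\leftarrow\cQ\to\cP$ with
$\cQ$ well-pointed. Regard $f$ as a $\cQ$-homomorphism and apply Proposition
\ref{change} to obtain the diagram.

By \ref{monoid}, $f_Y$ is a map of monoids in $\cC_{n-1}$-algebras. The
Hochschild faces and degeneracies are built from $f_Y$, the products and units of
these monoids, and permutations of smash factors. They are therefore
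$\cC_{n-1}$-homomorphisms, and \ref{real}(i) gives the last assertion.
\end{proof}

\begin{rema}
For algebras over $\cC_n$ itself Lemma \ref{span} is not needed: apply
Proposition \ref{change} to $\pi:\cC_n\to\Ass\otimes\cC_{n-1}$. Then
$R\mapsto THH(Y_R)$ is a functor from $\cC_n$-algebras to $\cC_{n-1}$-algebras
that involves no choices.
\end{rema}

\section{Proof of Theorem C}
We first identify $\Ass\otimes\cC_n$ with the operad of overlapping cubes. We
then define the projection $\pi$ and construct its homotopy inverse.

A \textit{little $n$-cube} is a map $I^n\to I^n$ which is a product of strictly
increasing affine maps; we identify it with its image. Two little cubes
\textit{overlap} if their interiors meet. Thus $\cC_n(k)\subset\cC_n(1)^k$
consists of the tuples in which no two cubes overlap. We regard $\Ass(k)$ as the
set of total orders $\prec$ on $\{1,\ldots,k\}$, where $\prec$ stands for the
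product $\oprod x_i$ of the variables in that order.

\begin{leer}\label{overlap}
\textbf{Overlapping cubes} \cite{BV3}, \cite{Bud}\textbf{:}
Let $\cO_n(k)$ be the quotient space of $\cC_n(1)^k\times\Ass(k)$ in which
$(c,\prec)$ and $(c,\prec')$ are identified if $\prec$ and $\prec'$ agree on
every pair $\{i,j\}$ for which $c_i$ and $c_j$ overlap. We write $[c,\prec]$ for
the class. (The quotient is Hausdorff; see \ref{heights}.) The group $\Sigma_k$
acts by relabelling. The composite of $[c,\prec]$ with
$[d^1,\prec_1],\ldots,[d^k,\prec_k]$ consists of the cubes $c_i\circ d^i_a$ in
the lexicographic order: $(i,a)$ precedes $(j,b)$ if $i\prec j$, or if $i=j$ and
$a\prec_i b$.

If $c_i\circ d^i_a$ overlaps $c_j\circ d^j_b$, then either $i\ne j$ and $c_i$
overlaps $c_j$, or $i=j$ and $d^i_a$ overlaps $d^i_b$. So composition is well
defined. It is continuous because finite products of quotient maps of compactly
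generated spaces are quotient maps. Hence $\cO_n$ is an operad.
\end{leer}

The following lemma is a case of \cite[Thm.~5.5]{BV3}. We prove it by the
Eckmann--Hilton argument.

\begin{lem}\label{identify}
$\cO_n\cong\Ass\otimes\cC_n$.
\end{lem}

\begin{proof}
Map $\Ass$ to $\cO_n$ by taking all cubes to be $\id$, and map $\cC_n$ to $\cO_n$
by taking any order. These operad maps interchange. Indeed, for an order $\prec$
and $c\in\cC_n(l)$, both sides of \ref{tensor} assign the cube $c_j$ to the
variable $x_{ij}$. Two of these cubes overlap only if they have the same index
$j$, and then both sides order them by applying $\prec$ to the index $i$.

Now let $\Ass\to\cT\leftarrow\cC_n$ be any interchanging pair. The case $k=l=0$
of \ref{tensor} shows that the nullary operations of $\Ass$ and $\cC_n$ have the
same image $e$. The case $l=1$ gives
\begin{equation}\label{distr}
c\Bigl(\oprod x_i\Bigr)=\oprod c(x_i)\qquad\text{for }c\in\cC_n(1).
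\end{equation}
In the case $k=l$, substitute $e$ for all $x_{ij}$ with $i\neq j$. Since
$c(e,\ldots,x_i,\ldots,e)=c_i(x_i)$, we obtain
\begin{equation}\label{EH}
c(x_1,\ldots,x_k)=\oprod c_i(x_i)\qquad\text{for }c\in\cC_n(k)
\text{ and every order }\prec.
\end{equation}
In particular, $c_1(x_1)\,c_2(x_2)=c_2(x_2)\,c_1(x_1)$ whenever $c_1$ and $c_2$
do not overlap.

In $\cO_n$ we have $[c,\prec]=\oprod c_i(x_i)$. So the only possible extension
$\Phi:\cO_n\to\cT$ of the given pair is
$$\Phi[c,\prec]=\oprod c_i(x_i).$$
To see that it is well defined, let $\prec$ and $\prec'$ be distinct orders
representing the same class. Some two indices adjacent in $\prec$ are ordered
oppositely by $\prec'$, so their cubes do not overlap. Exchanging them in $\prec$
changes neither the class nor the product, and lowers the number of pairs on
which the two orders disagree. By induction the two products are equal.

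The map $\Phi$ is continuous and equivariant, and it extends the given map on
$\Ass$. It extends the given map on $\cC_n$ by \eqref{EH}, and it preserves
composition by \eqref{distr} and associativity of the product.
\end{proof}

\begin{leer}\label{projection}
\textbf{The projection} \cite{Bud}\textbf{:}
Write $x\in\cC_{n+1}(k)$ as $(J_1\times c_1,\ldots,J_k\times c_k)$, with little
intervals $J_i$ and little $n$-cubes $c_i$. Let $J<J'$ mean $\max J\le\min J'$.
Call an order $\prec$ \textit{admissible} for $x$ if
\begin{equation}\label{adm}
i\prec j\ \text{ and }\ c_i\text{ overlaps }c_j\quad\Longrightarrow\quad J_i<J_j.
\end{equation}
If $i\ne j$ and $c_i$ overlaps $c_j$, exactly one of $J_i<J_j$ and $J_j<J_i$
holds. Hence any order along which the midpoints of the $J_i$ weakly increase is
admissible, and the admissible orders make up exactly one class $[c,\prec]$. We
define $\pi(x)\in\cO_n(k)$ to be this class.
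\end{leer}

\begin{lem}\label{fibres}
$\pi:\cC_{n+1}\to\cO_n$ is a map of operads. Its fibre over $[c,\prec]$ consists
of all tuples $(J_i\times c_i)$ of little $(n+1)$-cubes satisfying \eqref{adm}.
This fibre is convex, if the end points of the $J_i$ are used as coordinates.
\end{lem}

\begin{proof}
For each order $\prec$, the points $x$ whose midpoints weakly increase along
$\prec$ form a closed set, on which $\pi(x)=[c,\prec]$. These finitely many sets
cover $\cC_{n+1}(k)$, so $\pi$ is continuous. It is equivariant and preserves the
identity.

Compose $(J_i\times c_i)_i$ with elements $(K^i_a\times d^i_a)_a$. If $J_i<J_j$
then $J_i\circ K^i_a<J_j\circ K^j_b$, and if $K^i_a<K^i_b$ then
$J_i\circ K^i_a<J_i\circ K^i_b$. By the two cases noted in \ref{overlap}, the
lexicographic order formed from admissible orders is therefore admissible for the
composite. So $\pi$ preserves composition.

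Finally, a tuple satisfying \eqref{adm} automatically lies in $\cC_{n+1}(k)$, and
for fixed $(c,\prec)$ all conditions on the end points of the $J_i$ are linear
inequalities.
\end{proof}

\begin{leer}\label{shrink}
\textbf{Shrinking:}
For a little $n$-cube $c$ and $0<t\le1$, let $tc$ be the cube obtained by scaling
$c$ by the factor $t$ about its centre. If $c,c'$ have centres $m,m'$ and half
side lengths $r_\nu,r'_\nu$, put
$$\delta(c,c')=\max_{1\le\nu\le n}\frac{|m_\nu-m'_\nu|}{r_\nu+r'_\nu}.$$
This function is continuous, and $tc$ overlaps $tc'$ if and only if
$\delta(c,c')<t$.

Shrinking creates no overlaps. So the formulas
$$\rho_t[(c_i),\prec]=[(tc_i),\prec],\qquad
\rho_t(J_i\times c_i)=(J_i\times tc_i),\qquad \tfrac12\le t\le1,$$
define equivariant homotopies from $\rho_{1/2}$ to the identity on $\cO_n(k)$ and
on $\cC_{n+1}(k)$, and $\pi\rho_t=\rho_t\pi$.
\end{leer}

\begin{leer}\label{heights}
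\textbf{Stacking:}
For $[c,\prec]\in\cO_n(k)$ with $k\ge1$, define weights
$$
w_{ij}=\begin{cases}
\max\{0,\;2-2\delta(c_i,c_j)\}&\text{if }i\prec j,\\
0&\text{otherwise.}
\end{cases}
$$
If $c_i$ and $c_j$ do not overlap, then $w_{ij}=w_{ji}=0$ whatever the order.
So the weights depend only on the class, and they are continuous functions on
$\cO_n(k)$. (Together with the cubes they separate points, which shows that
$\cO_n(k)$ is Hausdorff.) Define \textit{heights} $h_1,\ldots,h_k$ by
\begin{equation}\label{system}
h_j=1+\sum_{i=1}^k w_{ij}\,h_i .
\end{equation}
The matrix $W=(w_{ij})$ is strictly triangular with respect to $\prec$, so this
system has the unique solution
$$(h_1,\ldots,h_k)=(1,\ldots,1)\,(1+W+\cdots+W^{k-1}).$$
Thus the $h_j$ are continuous functions on $\cO_n(k)$, they are permuted by
relabelling, and $h_j\ge1$. With $H=h_1+\cdots+h_k$, put
$$
s[c,\prec]=\bigl(J_1\times\tfrac12c_1,\ldots,J_k\times\tfrac12c_k\bigr),\qquad
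J_j=\Bigl[\frac{h_j-1}{H},\frac{h_j}{H}\Bigr]\subset I .
$$
\end{leer}

\begin{lem}\label{inverse}
This formula defines an equivariant map $s:\cO_n(k)\to\cC_{n+1}(k)$, which is an
equivariant homotopy inverse of $\pi$.
\end{lem}

\begin{proof}
Suppose that $i\prec j$ and that $\frac12c_i$ overlaps $\frac12c_j$. Then
$\delta(c_i,c_j)<\frac12$, so $w_{ij}>1$. By \eqref{system} we get
$h_j\ge1+h_i$, that is, $J_i<J_j$. By Lemma \ref{fibres}, $s[c,\prec]$ lies in
$\cC_{n+1}(k)$, in the fibre over $\rho_{1/2}[c,\prec]$. The map $s$ is
continuous and equivariant by \ref{heights}, and
$$\pi s=\rho_{1/2}\simeq\id .$$
It follows that $\pi(s\pi)=\rho_{1/2}\pi=\pi\rho_{1/2}$. So for each
$x\in\cC_{n+1}(k)$ the points $s\pi(x)$ and $\rho_{1/2}(x)$ lie in the same fibre
of $\pi$. That fibre is convex, and the straight line homotopy gives
$$s\pi\simeq\rho_{1/2}\simeq\id .$$
All these homotopies are equivariant.
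\end{proof}

In arity $0$ both operads consist of a point. Hence Lemmas \ref{identify},
\ref{fibres} and \ref{inverse} show that $\pi:\cC_{n+1}\to\Ass\otimes\cC_n$ is a
$\Sigma$-equivalence. The space $\cO_n(1)=\cC_n(1)$ is a convex subset of
$\mathbb{R}^{2n}$, so the inclusion of $\id$ is a closed cofibration. This proves
Theorem C.\hfill$\Box$

\begin{rema}\label{nosection}
One cannot replace $s$ by a section of $\pi$. Take $n=1$, $k=2$, and consider the
two paths in $\cO_1(2)$ given by $c_1=[0,\frac12+t]$ and $c_2=[\frac12,1]$ for
$0\le t\le\frac12$, one with $1\prec2$ and one with $2\prec1$. They start at the
same point. A lift of the first satisfies $J_1<J_2$ for $t>0$, and by continuity
also for $t=0$. A lift of the second satisfies $J_2<J_1$ at $t=0$. So $\pi$ has
no section near this point and is not a Serre fibration. Multiplying both cubes
by $I^{n-1}$ gives the same conclusion for all $n$. Nor is $\pi$ proper, since
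the intervals $J_i$ in a fibre can become arbitrarily short.
\end{rema}

\section{Appendix: Properness of the bar construction}
The following fact is well known. We include the proof to make clear that no
hypothesis on $R$ is needed.

\begin{lem}\label{proper}
Let $\cQ\to\cP$ be a map of operads with $\cQ$ well-pointed, and let $R$ be a
$\cQ$-algebra. Then $K_*=B_*(\mathbb{P},\mathbb{Q},R)$ is proper.
\end{lem}

\begin{proof}
We index operations by finite sets. Since smash products commute with colimits in
each variable,
$$K_q=\bigvee_{T}E(T)_+\wedge_{\Aut(T)}R^{\wedge T_q}.$$
Here $T$ runs over the isomorphism classes of chains of maps of finite sets
$p_i:T_i\to T_{i-1}$, $1\le i\le q$, and
$$E(T)=\cP(T_0)\times E_1\times\cdots\times E_q,\qquad
E_i=\prod_{v\in T_{i-1}}\cQ(p_i^{-1}v).$$
Let $A_i\subset E_i$ consist of the point $(\id,\ldots,\id)$ if $p_i$ is
bijective, and let $A_i$ be empty otherwise. For a nonempty set
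$U\subset\{1,\ldots,q\}$, the iterated degeneracy $K_{q-|U|}\to K_q$ which
inserts $\mathbb{Q}$ in the positions $U$ is induced by the inclusions
$A_i\subset E_i$, $i\in U$. Taking the colimit over $U$, we find that $L_qK$ is
given by the same wedge, with $E(T)$ replaced by the subspace $\partial E(T)$
where at least one coordinate lies in its $A_i$.

Let a function $u$ and a homotopy $g$ represent $(\cQ(1),\{\id\})$ as an
NDR-pair. If $p_i$ is bijective, the maximum of $u$ over the factors and the
product of copies of $g$ represent $(E_i,A_i)$ as an $\Aut(T)$-equivariant
NDR-pair. If $A_i$ is empty, it is trivially such a pair. By the product formula
for NDR-pairs \cite[Appendix]{May}, $(E(T),\partial E(T))$ is an equivariant
NDR-pair too. So $E(T)\times I$ retracts equivariantly onto
$E(T)\times\{0\}\cup\partial E(T)\times I$. These retractions induce a retraction
of $K_q\wedge I_+$ onto the mapping cylinder of $L_qK\to K_q$, which is the
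homotopy extension property.
\end{proof}

\end{document}
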